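\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fei}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[An Elementary Proof of Uniqueness of Transonic Shocks]
{An Elementary Proof of the Uniqueness of Transonic Shocks in a Duct
for Steady Potential Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{uniqueness, transonic shock, free boundary, mass flux,
divergence theorem, potential flow, duct}
\subjclass[2020]{35R35, 35A02, 76H05, 76N10}

\begin{abstract}
Chen and Yuan proved that a steady potential flow entering a straight
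duct in a uniform supersonic state can contain a transonic shock for
only one value of the uniform exit pressure, and that the shock is
then flat. We give an elementary proof of this theorem. Once the
incoming mass flux is subtracted, the flux behind the shock is tangent
to the shock and to the wall, so the free boundary drops out of the
divergence theorem. An algebraic identity and a truncation of the
potential then show that the flow is uniform. No Hopf lemma,
reflection, or elliptic estimate is needed. The same identity settles
the semi-infinite duct, with no bound on second derivatives and no
assumption that the flow is uniformly subsonic.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Much of the theory of transonic shocks in ducts and nozzles concerns
small perturbations of explicit solutions; see \cite{CF} for the
physical background and \cite{ChF} for potential flow. Chen and Yuan
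\cite{CY} proved that the flat shock in a straight duct is unique in
the large, up to translation. They derive a linear elliptic equation
for the difference between a given solution and a flat one, and apply
the strong maximum principle and the Hopf lemma on each part of the
boundary. At the edges they show that the shock meets the wall at a
right angle and use reflection. For a semi-infinite duct they add a
boundary Harnack inequality and H\"older estimates for derivatives.
The later uniqueness theorems for divergent nozzles \cite{LY},
two-dimensional Euler flows \cite{FLY}, and approximate nozzles
\cite{HLY} also rest on the maximum principle and the Hopf lemma. In
this paper we prove the theorems of \cite{CY} using only calculus and
the divergence theorem.

Let $\Omega\subset\R^2$ be a bounded domain with $C^3$ boundary. We
write $x=(x_1,x')$, split vectors in the same way, and put
$e_1=(1,0,0)$. The duct is either $D=(-1,1)\times\Omega$ or
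$D'=(-1,\infty)\times\Omega$. Its wall is $\Gamma$, with outer normal
$n$, and its cross-sections are $\Sigma_t=\{t\}\times\Omega$. The
velocity potential $\fei$ satisfies
\begin{equation}\label{eq}
\nabla\cdot\big(\rho(|\nabla\fei|^2)\nabla\fei\big)=0.
\end{equation}
Here the density at speed $s$ is given by the Bernoulli law:
$$
\rho(s^2)=\Big(1+(\gamma-1)\big(b_0-\tfrac12s^2\big)\Big)^{\frac1{\gamma-1}}
\quad(\gamma>1),\qquad
\rho(s^2)=e^{b_0-s^2/2}\quad(\gamma=1).
$$
Speeds lie below $\hat u=\sqrt{2(b_0+\frac1{\gamma-1})}$, with
$\hat u=\infty$ if $\gamma=1$. The pressure is $p=\rho^\gamma/\gamma$
and the sound speed is $c=\rho^{(\gamma-1)/2}$. Thus $c$ is
nonincreasing in $s$, and
\begin{equation}\label{bern}
\frac{dp}{d(s^2/2)}=-\rho,\qquad
\frac{d\rho}{d(s^2/2)}=-\frac{\rho}{c^2}.
\end{equation}
The flow is subsonic ($s<c$) for
$s<c_*:=\sqrt{\frac2{\gamma+1}(1+(\gamma-1)b_0)}$ and supersonic for
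$s>c_*$.

\medskip
We begin with the finite duct. Given $u^-\in(c_*,\hat u)$ and
$c_1\in(0,c_*)$, the boundary conditions are
\begin{align}
&\fei=-u^-,\quad \p_{x_1}\fei=u^- &&\text{on }\Sigma_{-1},\label{entry}\\
&\nabla\fei\cdot n=0 &&\text{on }\Gamma,\label{wall}\\
&|\nabla\fei|=c_1,\quad \p_{x_1}\fei\ge0 &&\text{on }\Sigma_1.\label{exit}
\end{align}
Prescribing $c_1$ amounts to prescribing the exit pressure. The
inequality in \eqref{exit} is hypothesis $(H_1)$ of \cite{CY}, which
holds automatically at the entry.

\begin{definition}\label{def}
Let $f\in C^1(\overline\Omega)$ with $-1<f<1$. Denote by $S$ its graph
$x_1=f(x')$, with normal $\nu=(1,-\nabla f)$, and by $D^-$ and $D^+$
the parts of the duct where $x_1<f(x')$ and $x_1>f(x')$. A continuous
function $\fei$, with restrictions
$\fei^\pm\in C^2(D^\pm)\cap C^1(\overline{D^\pm})$, is a
{\it transonic shock solution} if it solves \eqref{eq} in $D^\pm$, is
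supersonic in $D^-$ and subsonic in $D^+$, meets the boundary
conditions pointwise, and satisfies
\begin{equation}\label{rh}
\rho(|\nabla\fei^+|^2)\nabla\fei^+\cdot\nu
=\rho(|\nabla\fei^-|^2)\nabla\fei^-\cdot\nu,\qquad
|\nabla\fei^+|<|\nabla\fei^-|\qquad\text{on }S.
\end{equation}
For $D'$, the restriction $f<1$ and condition \eqref{exit} are omitted.
\end{definition}

\begin{remark}
This is Definition 1.1 of \cite{CY}, with the boundary regularity
behind the pointwise conditions written out. The proof in \cite{CY}
uses more, namely bounded second derivatives, and the version of the
definition in \cite{LY} asks for $C^2(\overline{D^\pm})$.
\end{remark}

Two facts about the mass flux will be needed. Put
$$
j(s)=s\rho(s^2),\qquad m=j(u^-),\qquad
V(q)=\rho(|q|^2)q-me_1\quad(q\in\R^3,\ |q|<\hat u).
$$

\begin{lemma}\label{flat}
There is exactly one $u^+\in(0,c_*)$ with $j(u^+)=m$. Moreover, $j<m$
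on $[0,u^+)$ and $j>m$ on $(u^+,u^-)$. For $\tau\in(-1,1)$,
$$
\fei_\tau(x)=\begin{cases}
u^-x_1,& x_1\le\tau,\\
u^+(x_1-\tau)+u^-\tau,& x_1>\tau,
\end{cases}
$$
is a transonic shock solution in $D$ with $c_1=u^+$. It is a transonic
shock solution in $D'$ for every $\tau>-1$.
\end{lemma}

\begin{proof}
By \eqref{bern}, $j'=\rho(1-s^2/c^2)$. So $j$ increases strictly on
$[0,c_*]$, from $j(0)=0$, and decreases strictly on $[c_*,\hat u)$.
This gives the first two assertions. For $\fei_\tau$, condition
\eqref{rh} reads $j(u^+)=j(u^-)$ and $u^+<u^-$; the other conditions
are immediate.
\end{proof}

\begin{lemma}\label{sign}
For $|q|\le u^-$, we have $W(q):=V(q)\cdot(q-u^+e_1)\ge0$, with
equality only at $q=u^+e_1$ and $q=u^-e_1$.
\end{lemma}

\begin{proof}
Expanding both sides shows that
\begin{equation}\label{alg}
W(q)=\big(j(|q|)-m\big)\big(|q|-u^+\big)
+\big(\rho(|q|^2)u^++m\big)\big(|q|-q_1\big).
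\end{equation}
Both terms are nonnegative. The first vanishes only if $|q|=u^\pm$,
and the second only if $q=|q|e_1$.
\end{proof}

The main result is Theorem 1.1 of \cite{CY}.

\begin{theorem}\label{thm1}
Problem \eqref{eq}, \eqref{entry}--\eqref{exit} in $D$ has a transonic
shock solution if and only if $c_1=u^+$. In that case the transonic
shock solutions are exactly the functions $\fei_\tau$, $-1<\tau<1$.
\end{theorem}

The idea is that the Rankine--Hugoniot condition makes $V(\nabla\fei)$
tangent to $S$, whatever the shape of $S$. Integration by parts behind
the shock therefore produces a boundary term only at the exit, and
Lemma \ref{sign} gives the interior term a sign.

\medskip
For the semi-infinite duct, the same idea gives the following.

\begin{theorem}\label{thm2}
The transonic shock solutions of \eqref{eq}, \eqref{entry},
\eqref{wall} in $D'$ are exactly the functions $\fei_\tau$, $\tau>-1$.
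\end{theorem}

This contains Theorems 1.2 and 1.3 of \cite{CY}, which assume a bound
on $D^2\fei$ or a uniformly subsonic far field. Chen and Yuan also
remark that their argument requires the downstream flow to be subsonic
only at the shock-front. That refinement is retained as well.

\begin{theorem}\label{thm3}
In Definition {\rm\ref{def}}, require $\fei^+$ to be subsonic only on
$S$. Then Theorem {\rm\ref{thm1}} remains true. Theorem
{\rm\ref{thm2}} remains true among solutions for which, on some
$(L,\infty)\times\Omega$, either

{\rm(a)} $|\nabla\fei|\le c_*$, or

{\rm(b)} $\nabla\fei$ and $D^2\fei$ are bounded.
\end{theorem}

\begin{remark}
Looking at an extremum of the difference from a flat solution is the
idea of \cite{CY}, and the jump condition is treated as a conormal
condition in \cite{ChF}. Testing with a truncation is Stampacchia's
device for the weak maximum principle (cf. \cite[Theorem 8.1]{GT}).
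Integral methods are familiar for subsonic nozzle flows; see, for
example, \cite{DXY,WX}. What we add is the observation that subtracting
$me_1$ removes the free boundary, together with \eqref{alg} and the
treatment of the exit by mass balance.

The uniformity of the upstream flow is referred to standard energy
estimates in \cite{CY,LY,HLY}. We prove it in Step 1 of Section 2,
since that flow is given only up to the unknown shock-front. The method
there is the relative entropy argument of Dafermos \cite{Da} and
DiPerna \cite{Di} (see also \cite{El}), with $x_1$ as time. The free
boundary argument of \cite[Section 2]{CY} is replaced by Steps 2 and 3.
\end{remark}

Sections 2, 3, and 4 contain the proofs of Theorems \ref{thm1},
\ref{thm2}, and \ref{thm3}, in that order.

\section{Proof of Theorem \ref{thm1}}

We use the divergence theorem in the following form. If $G$ is a
bounded Lipschitz domain, $X\in C^1(G)\cap C(\overline G)$ is
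divergence free, and $\zeta$ is Lipschitz, then
\begin{equation}\label{gauss}
\int_G X\cdot\nabla\zeta=\int_{\p G}\zeta\,X\cdot n_G,
\end{equation}
where $n_G$ is the outer unit normal. Recall also that, for a $C^1$
function $\psi$, the gradient of $\min\{\psi,k\}$ equals $\nabla\psi$
on $\{\psi<k\}$ and vanishes almost everywhere else.

Existence is contained in Lemma \ref{flat}. Let $\fei$ be any transonic
shock solution. Three steps will show that it is one of the
$\fei_\tau$.

\medskip
{\it Step 1. The upstream flow is uniform.} Put
$\xi=\nabla\fei^--u^-e_1$ and $N=\nu/|\nu|$. Let $\rho^-,p^-,c^-$ be
the values of $\rho,p,c$ at speed $u^-$, and let
$\beta=\sqrt{(u^-/c^-)^2-1}>0$. First,
\begin{equation}\label{slope}
|\nabla f|<\beta\quad\text{at every point of $\overline S$ where $\xi=0$.}
\end{equation}
Indeed, at such a point $|\nabla\fei^+|\le c_*<u^-$, and the segment
from $\nabla\fei^+$ to $u^-e_1$ is parallel to $N$ because $\fei$ is
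continuous. By \eqref{rh}, the function $\rho(|q|^2)q\cdot N$ has equal
values at the two ends. Its derivative in the direction $N$ is
$\rho(1-(q\cdot N)^2/c^2)$, so Rolle's theorem gives a point $q$ inside
the segment with $|q\cdot N|=c$. This $q$ is shorter than $u^-e_1$ and
has the same tangential part. Hence $u^-/|\nu|>|q\cdot N|=c\ge c^-$,
which is \eqref{slope}.

Next, consider in $D^-$ the field
$$
Q=(p^--p)e_1-\xi_1\rho\nabla\fei.
$$
By \eqref{eq} and \eqref{bern},
$\nabla\cdot Q=-\p_{x_1}p-\rho\nabla\fei\cdot\nabla\p_{x_1}\fei=0$.
Also, $Q$ is tangent to $\Gamma$ and vanishes on $\Sigma_{-1}$, where
$\xi=0$. With $h=u^-\xi_1+\frac12|\xi|^2$, \eqref{bern} gives
$$
\rho=\rho^-\Big(1-\frac{h}{(c^-)^2}\Big)+O(h^2),\qquad
p^--p=\rho^-\Big(h-\frac{h^2}{2(c^-)^2}\Big)+O(|h|^3),
$$
and hence
$$
(Q_1,Q')=\frac{\rho^-}{2}\big(\beta^2\xi_1^2+|\xi'|^2,\,-2\xi_1\xi'\big)
+O(|\xi|^3).
$$
Since $2\beta|\xi_1||\xi'|\le\beta^2\xi_1^2+|\xi'|^2$, for each
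$\alpha\in(0,\beta)$ there is $\delta(\alpha)>0$ such that
\begin{equation}\label{cone}
Q_1>\alpha|Q'|\qquad\text{whenever }0<|\xi|<\delta(\alpha).
\end{equation}

Suppose that $\xi\not\equiv0$, and let $T=\inf\{x_1:\xi(x)\ne0\}$. Then
$\xi=0$ on $\overline{D^-}\cap\{x_1\le T\}$. By \eqref{slope} and
compactness, we can choose $\alpha\in(0,\beta)$ and then $t>T$ so that,
for $x_1\le t$, we have $|\nabla f|\le\alpha$ on $\overline S$ and
$|\xi|<\delta(\alpha)$ on $\overline{D^-}$. Then $Q\cdot N\ge0$ on
$S\cap\{x_1\le t\}$, and \eqref{gauss} with $\zeta=\max\{t-x_1,0\}$
yields
$$
\int_{D^-\cap\{x_1<t\}}Q_1=-\int_S\zeta\,Q\cdot N\le0.
$$
By \eqref{cone}, $\xi=0$ for $x_1<t$, contrary to the choice of $T$.
Thus $\xi\equiv0$, and $\fei^-=u^-x_1$ by \eqref{entry}.

\medskip
{\it Step 2. The free boundary drops out.} On $\overline{D^+}$, write
$$
\psi=\fei^+-u^+x_1,\qquad V=V(\nabla\fei^+),\qquad
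W=W(\nabla\fei^+)=V\cdot\nabla\psi.
$$
The field $V$ is divergence free by \eqref{eq} and tangent to $\Gamma$
by \eqref{wall}. It is tangent to $S$ by \eqref{rh}, since the upstream
mass flux is $me_1$. Let $D^+_t=D^+\cap\{x_1<t\}$. For $\max f<t\le1$
and every Lipschitz function $\zeta$, \eqref{gauss} gives
\begin{equation}\label{key}
\int_{D_t^+}V\cdot\nabla\zeta=\int_{\Sigma_t}\zeta\,V_1.
\qquad\text{In particular,}\quad\int_{\Sigma_t}V_1=0.
\end{equation}

\medskip
{\it Step 3. The downstream flow is uniform.} Let
$\mu=\min_{\overline{D^+}}\psi$ and $\zeta=\min\{\psi-\mu-\eps,0\}$. We
claim that, for small $\eps>0$,
\begin{equation}\label{claim}
\zeta\,V_1=0\qquad\text{on }\Sigma_1.
\end{equation}
If $\psi>\mu$ on $\overline{\Sigma_1}$, then $\zeta=0$ there for small
$\eps$. Otherwise $\psi(P)=\mu$ for some $P\in\overline{\Sigma_1}$.
Then $\p_{x_1}\psi(P)\le0$ and $\nabla_{x'}\psi(P)=0$. (If $P$ lies on
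the wall, the derivative along $\p\Omega$ vanishes by minimality and
the normal derivative by \eqref{wall}.) So \eqref{exit} gives
$c_1=\p_{x_1}\fei(P)\le u^+$, and therefore
$$
V_1\le j(c_1)-m\le0\qquad\text{on all of }\Sigma_1.
$$
As $V_1$ has integral zero, it vanishes on $\Sigma_1$. This proves
\eqref{claim}.

Now \eqref{key} with $t=1$ becomes
\begin{equation}\label{zero}
\int_{D^+\cap\{\psi<\mu+\eps\}}W=0.
\end{equation}
Since $|\nabla\fei^+|<u^-$, Lemma \ref{sign} forces $\nabla\psi=0$ on
$\{\psi<\mu+\eps\}$. Thus $\nabla\zeta=0$ almost everywhere in the
connected set $D^+$. Hence $\zeta\equiv-\eps$, that is,
$\psi\equiv\mu$.

It follows that $c_1=u^+$. Continuity of $\fei$ across $S$ gives
$(u^--u^+)f=\mu$, so $f$ is a constant $\tau$ and $\fei=\fei_\tau$.
\qed

\section{Proof of Theorem \ref{thm2}}

Steps 1 and 2 of Section 2 do not involve the exit. They apply in $D'$
and give \eqref{key} for all $t>\max f$. As before, it remains to show
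that $\psi$ is constant. This is the case $k=\infty$ of the following
statement, whose other cases will serve in Section 4:

\medskip
\noindent$(*)$\quad{\it Let $k\in(-\infty,\infty]$. If
$U=D^+\cap\{\psi<k\}$ is nonempty and $|\nabla\fei|<u^-$ in $U$, then
$\psi$ is constant.}

\medskip
{\it Step 1}. Put $\zeta=\min\{\psi,k\}$ and
$$
E(t)=\int_{U\cap\{x_1<t\}}W,\qquad e(t)=\int_{U\cap\Sigma_t}W\ge0.
$$
The gradient of $\zeta$ is bounded, and points of $\Omega$ can be
joined in $\Omega$ by paths of bounded length. So, with
$a(t)=\max_{\overline{\Sigma_t}}\zeta$, we have $|\zeta-a(t)|\le C$ on
$\Sigma_t$, where $C$ is independent of $t$. On $\Sigma_t\setminus U$
we have $\zeta=k=a(t)$. Hence \eqref{key} gives
\begin{equation}\label{energy}
E(t)=\int_{\Sigma_t}\big(\zeta-a(t)\big)V_1
\le C\int_{U\cap\Sigma_t}|V|.
\end{equation}
In particular, $E$ is bounded. Thus $e$ is integrable, and $e(t_l)\to0$
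along some sequence $t_l\to\infty$.

\medskip
{\it Step 2}. On the compact ball $|q|\le u^-$, the continuous function
$W(q)\ge0$ vanishes only where $V(q)$ does. So for each $\eta>0$ there
is $C_\eta$ with $|V(q)|\le\eta+C_\eta W(q)$ on this ball. By
\eqref{energy},
$$
E(t_l)\le C\eta|\Omega|+CC_\eta\,e(t_l).
$$
Letting $l\to\infty$ and then $\eta\to0$, we obtain $\int_UW=0$. By
Lemma \ref{sign}, $\nabla\psi=0$ in $U$, so $\zeta$ is constant. This
constant is less than $k$ because $U$ is nonempty, and hence
$\psi=\zeta$. This proves $(*)$ and Theorem \ref{thm2}. \qed

\section{Proof of Theorem \ref{thm3}}

Steps 1 and 2 of Section 2 used subsonicity only through the bound
$|\nabla\fei^+|\le c_*$ on $\overline S$, so they still apply. Again we
must show that $\psi$ is constant. Note that
\begin{equation}\label{ext}
|\nabla\fei^+|\le c_*\quad\text{at each extremum point of
$\psi|_{\overline{D_t^+}}$ outside $\overline{\Sigma_t}$.}
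\end{equation}
On $\overline S$ this is the hypothesis. At any other such point
$\nabla\psi=0$, where \eqref{wall} is used on the wall, so the speed is
$u^+$.

\medskip
{\it Step 1. The finite duct.} By \eqref{ext} and \eqref{exit}, the
speed is at most $c_*$ wherever $\psi=\mu$. By compactness, it is less
than $u^-$ on $\{\psi<\mu+\eps\}$ for small $\eps$. This is all that is
needed after \eqref{zero}, so the proof in Section 2 goes through.

\medskip
{\it Step 2. A bound for $\psi$ in the semi-infinite duct.} Suppose
that $\psi$ is not constant. Then it is not constant on $D_t^+$ for
large $t$. Its minimum $\mu_t$ over $\overline{D_t^+}$ must be attained
on $\overline{\Sigma_t}$. Otherwise $\min\{\psi-\mu_t-\eps,0\}$
vanishes on $\Sigma_t$ for small $\eps$, and \eqref{key}, \eqref{ext},
and Lemma \ref{sign} show, as in Step 1, that $\psi$ is constant on
$D_t^+$. Likewise, testing with $\max\{\psi-M_t+\eps,0\}$ shows that
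the maximum $M_t$ is attained on $\overline{\Sigma_t}$. Under (a) or
(b), the oscillation of $\psi$ on $\Sigma_t$ stays bounded as
$t\to\infty$. Hence so does $M_t-\mu_t$, and $\mu=\inf_{D^+}\psi$ is
finite.

\medskip
{\it Step 3. Conclusion.} By $(*)$ with $k=\mu+1/l$, there are points
$P_l=(t_l,y_l)\in D^+$ with $\psi(P_l)\to\mu$ and
$|\nabla\fei(P_l)|\ge u^-$. By \eqref{ext}, they have no accumulation
point, so $t_l\to\infty$. This contradicts (a). Under (b), pass to a
subsequence along which $y_l\to y$ and, by the Arzel\`a--Ascoli
theorem, $\psi(x_1+t_l,x')$ converges in
$C^1([-1,1]\times\overline\Omega)$. The limit has zero normal
derivative on the wall and attains its minimum $\mu$ at $(0,y)$, so its
gradient vanishes there. Thus $|\nabla\fei(P_l)|\to u^+<u^-$, again a
contradiction. Therefore $\psi$ is constant. \qed

\end{document}
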